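# Stability of the spin gap in the doped double chain problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin gap of a double chain is stable at arbitrary coupling, even when charge excitations are gapless. If the ladder is in a single phase, the gap varies continuously under all weak spin-isotropic perturbations of finite range. These include doping, disorder and the coupling of ladders into arrays. The proof rests on an exact renormalization inequality for the low frequency part of the local spin. For repulsive Hubbard ladders and arrays made of weakly coupled plaquettes, the same inequality gives a spin gap at finite doping without the single-phase assumption.

## I. Introduction

The doped double chain is a simple system in which repulsion is expected to produce pairing. The undoped ladder is a gapped spin liquid, and it was proposed early that its spin gap survives doping [1]. Khveshchenko and Rice [2] supported this proposal by bosonizing two weakly coupled Hubbard chains. Their lowest order renormalization group (RG) flow runs to a fixed point with gapped spin modes and dominant "d-wave" pairing. They conjectured that this behavior is robust among spin-isotropic models, and that it leads to d-wave pairing in two dimensional arrays of ladders.

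Later weak coupling [3] and numerical [4] studies identified the doped state as a Luther-Emery liquid. Its stability, including that of coupled arrays, has been analyzed by the perturbative RG [5]. That method gives no bound on the spin gap of the lattice model when the perturbation is relevant, as pair tunneling between ladders typically is.

Rigorous methods face a different obstacle. At generic filling a ladder cannot have a unique gapped ground state [6], so stability theorems for the full spectral gap [7,8] do not apply. (Ref. [8] also reports a preprint by Teufel on the bulk gap of spin chains, which we have not seen.) Prethermal bounds [9] control only finite times. The closest result is Grover's [10]. He proved a charge gap for the half-filled repulsive Hubbard model, and a spin gap for the attractive one, while allowing other modes to be gapless. His expansion requires the hopping to be small compared with $|U|$.

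In this paper we obtain three results.

1. A local criterion, necessary and sufficient, for a spin gap in any dimension (Theorem 1).
2. Continuity of the spin gap of any single-phase ladder under weak isotropic perturbations, including coupling into arrays (Theorem 2). The unperturbed ladder need not have a small parameter, an exact solution or a spectral gap. This proves the spin gap part of the robustness conjecture of Ref. [2], in the sense of stability. It also gives an exact formula for the gap in the limit of light doping.
3. A spin gap at finite doping for purely repulsive plaquette ladders and arrays (Theorem 3). These were previously treated numerically [4] and in low order perturbation theory [11].

Theorem 2 is the main result. It transfers a spin gap from one ladder to all nearby systems. We do not prove its hypothesis, or the presence of the initial gap, for the uniform Hubbard ladder.

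## II. Finite coupling analysis of the double-chain problem

### A. Model and definitions

Our basic example is the Hubbard ladder,

$$
H=-t\sum_{j,\lambda,\sigma}(c^\dagger_{j\lambda\sigma}c_{j+1,\lambda\sigma}+{\rm h.c.})-t_\perp\sum_{j,\sigma}(c^\dagger_{j1\sigma}c_{j2\sigma}+{\rm h.c.})+U\sum_{j,\lambda}n_{j\lambda\uparrow}n_{j\lambda\downarrow},\tag{2.1}
$$

with $\lambda=1,2$. We work with $K=H-\mu N$.

More generally, consider cells $x$ in a subset of a $d$-dimensional cubic lattice, possibly periodic. Each cell contains a fixed number of spin-1/2 orbitals, and

$$
K=\sum_xk_x+\sum_Xv_X,\qquad {\rm diam}\,X\le R_0,\qquad \sum_{X\ni x}\|v_X\|\le J.\tag{2.2}
$$

Every term is self-adjoint and invariant under spin rotations, and is therefore even in the fermions. Constants $C$ do not depend on the volume, on $J$ or on the $k_x$.

A finite system acts on its Fock space, with $K$ shifted so that its lowest eigenvalue is zero. For an infinite system we choose any ground state that is even under fermion parity and use its GNS representation [12]. There $K\ge0$ and $K\Omega=0$. In both cases $P_E$ is the spectral projection of $K$ on $[0,E]$.

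The **spin gap** $\Delta$ is the bottom of the spectrum of $K$ on the orthogonal complement of the singlets. We put $\Delta=0$ for an infinite volume state that breaks spin rotation symmetry.

States of odd particle number are never singlets, so $\Delta$ also bounds the single-electron gap. In particular, suppose a finite number-conserving system has $\Delta>0$ and a ground state with $N$ electrons. Then its triplet gap is at least $\Delta$, and $E(N+1)+E(N-1)-2E(N)\ge2\Delta$.

Call a local operator *non-singlet* if its average over spin rotations vanishes. By inverting the Casimir operator, it can be written as a sum of commutators $[S^a,O_a]$ of the total spin with local operators. For $E\ge0$,

$$
P_E[S^a,O]P_E=0\ \text{ for all }a\text{ and all local }O\quad\Longrightarrow\quad\Delta\ge E.\tag{2.3}
$$

In a finite system, take $O=S^b_x$ and sum over $x$. This gives $S^cP_E=0$ for each component $c$. In an infinite system the hypothesis first shows that the state is rotation invariant. It then shows that $P_E$ annihilates the vectors $[S^a,O]\Omega$, which span a dense subspace of the non-singlet space.

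We use the Lieb-Robinson bound [13]. If $O,O'$ have definite parity and their supports $X,X'$ are a distance $r\ge1$ apart, then

$$
\|[O(t),O']_\mp\|\le C|X|\,\|O\|\|O'\|\,(e^{CJ|t|}-1)e^{-r}.\tag{2.4}
$$

The anticommutator is taken when both operators are odd. The $k_x$ do not enter because the interaction picture removes them.

### B. An exact renormalization inequality

Fix a real even Schwartz function $f$ whose Fourier transform equals 1 on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. For a length $\ell\ge1$ put $\gamma=J/\ell$, and define the slow part of the local spin and its size at low energy:

$$
A^a_x(\ell)=\int f(s)\,S^a_x(s/\gamma)\,ds,\qquad b(\ell,E)=\sup_{x,a}\|A_x^a(\ell)P_E\|.\tag{2.5}
$$

Filtered charges are a standard tool for gapped systems [14]. Here no gap is assumed.

**Theorem 1.** *Let $\alpha>d$. There is an $\ell_0$, depending only on $\alpha,d,R_0,f$ and the cell size, with the following property. If for one $\ell\ge\ell_0$ and some $E\ge0$*

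$$
b(\ell,E+2J/\ell)\le\ell^{-\alpha},\tag{2.6}
$$

*then $\Delta\ge E$. Conversely, $b(\ell,E)=0$ whenever $E+J/\ell<\Delta$.*

*Proof.* The operator $A^a_x(\ell)$ changes the energy by at most $\gamma$, and it maps singlets to triplets. This proves the converse.

The operator $A^a_x(2\ell)$ is obtained by applying the narrower filter to $A^a_x(\ell)$. Therefore

$$
b(2\ell,E)\le\|f\|_1\,b(\ell,E).\tag{2.7}
$$

Spin conservation gives $\sum_yA^a_y=S^a$, and $A_x$ transforms as a vector. Hence

$$
iA^3_x=\sum_y[A^1_y,A^2_x],\qquad [S^a,O]=\sum_y[A^a_y,O],\tag{2.8}
$$

together with cyclic permutations of the first identity.

Let $r=|x-y|\ge\ell$. Split the double integral for $[A_y^a,A_x^b]$ at $|s-s'|=r/2C\ell$. Use (2.4) below this value and the decay of $f$ above it. For every $p$ this gives

$$
\|[A^a_y,A^b_x]\|\le C_p(\ell/r)^p.
$$

The same bound holds for $[A_y^a,O]$, with a constant depending on $O$. These bounds are uniform in the volume, so (2.8) also holds in infinite systems.

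Put $\theta=(d+\alpha)/2$ and $R=\ell^{\theta/d}$. Since $\theta>d$, we can choose $p$ so that the terms of (2.8) with $r>R$ sum to at most $C\ell^{-2\alpha}$. There are at most $C\ell^\theta$ other terms. In the first identity, each of them obeys

$$
\|[A_y^1,A_x^2]P_{E+\gamma}\|\le2\,b(\ell,E+2\gamma)^2 .
$$

Combining this with (2.7), the running quantity $g(\ell)=b(\ell,E+2J/\ell)$ satisfies

$$
g(2\ell)\le C\left[\ell^{\theta}g(\ell)^2+\ell^{-2\alpha}\right].\tag{2.9}
$$

Since $\theta<\alpha$, the bound $g(\ell)\le\ell^{-\alpha}$ implies $g(2\ell)\le(2\ell)^{-\alpha}$ once $\ell\ge\ell_0$. Thus (2.6) holds at all the scales $\ell_k=2^k\ell$. The second identity in (2.8) now gives

$$
\|P_E[S^a,O]P_E\|\le C_O\left(\ell_k^{\theta-\alpha}+\ell_k^{-2\alpha}\right)\longrightarrow0,
$$

and (2.3) applies. ∎

Inequality (2.9) plays the role of an RG equation in which the spin gap fixed point $g=0$ is attractive. It has no linear term because each spin component is a commutator of the other two. No information about the singlet modes enters.

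For $d=1$ the theorem is false with $\alpha<1$. In the free half-filled chain, states below energy $4\gamma$ have excitations only in a fraction $O(1/\ell)$ of the modes. Hence $\|P_{4\gamma}S^a_xP_{4\gamma}\|\le C/\ell$ and $b(\ell,3\gamma)\le C/\ell$, although $\Delta=0$.

### C. Stability of the spin gap

A *ladder* is any Hamiltonian $K^0=\sum_jh_j$ in which the $h_j$ are translates of a rotation-invariant operator $h$ on two neighboring cells. This includes (2.1) for all $t,t_\perp,U,\mu$. We assume that the ladder is in a single phase:

**(P)** Exactly one translation-invariant state $\omega$ minimizes the energy per cell, and $\omega$ is pure.

This holds, for instance, if the infinite ladder has a unique ground state. It excludes phase coexistence and broken symmetry, but allows gapless modes. Let $\Delta_\omega$ be the spin gap of $\omega$.

An *$(L,\epsilon)$-array* consists of copies of the ladder, indexed by any nonempty subset of $\mathbb Z^{d-1}$. Each copy is a ring of $L$ cells, or is infinite if $L=\infty$. To their Hamiltonians we add a rotation-invariant perturbation $\sum_XV_X$ of range at most $R_0$, with $\sum_{X\ni x}\|V_X\|\le\epsilon\le1$. It may include single-cell terms, and it need not be uniform or conserve $N$. We take $J=2\|h\|+1$.

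**Theorem 2.** *Assume (P), and fix $d$ and $R_0$. For every $\eta>0$ there are $\epsilon>0$ and $L_0$ such that every $(L,\epsilon)$-array with $L_0\le L\le\infty$ satisfies*

$$
|\Delta-\Delta_\omega|\le\eta.\tag{2.10}
$$

*The bound is uniform in the number of ladders, the perturbation and the choice of ground state.*

Theorem 1 will locate a spin excitation of the array at a definite cell. We then cut it out and insert it into the unperturbed ladder. An abrupt cut costs an energy of order $\|h\|$, which may greatly exceed $\Delta_\omega$. The three lemmas below make this cost arbitrarily small.

All states below are even. We write $\rho_Y$ for the marginal of $\rho$ on $Y$, represented by its density relative to the normalized trace $\tau$. Even fermion states have products and obey strong subadditivity [12].

A *channel on* a finite set $Y$ has Kraus operators $M_i$ of definite parity supported in $Y$. It preserves the marginal outside $Y$. It changes the mean energy by $\sum_i\rho(M_i^\dagger[K,M_i])$, which is the change in the expectation of the terms of $K$ that meet $Y$. Erasing $Y$ and preparing a given even state there is such a channel. For an interval $W$, let $K_W$ be the sum of the $h_j$ inside $W$.

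**Lemma 1.** *(a) Suppose the translates of $\rho$ centered at $x_i$ and at $y_i$ both tend to $\omega$, with $y_i-x_i\to\infty$. Then the joint marginal on fixed neighborhoods of $x_i$ and $y_i$ tends to the product of the marginals of $\omega$. This applies in particular to $\rho=\omega$.*

*(b) Suppose $\sup_W[\rho(K_W)-\omega(K_W)]<\infty$. Then there is a sequence $k\to\infty$ along which the translates of $\rho$ centered at $k$ and at $-k$ both tend to $\omega$.*

*Proof.* (a) Any limit is an even state on two copies of the ladder algebra, with both marginals equal to $\omega$. Let $\Gamma$ be the parity operator in its GNS space. If $O$ in the second copy is even, it commutes with the first copy. If it is odd, $O\Gamma$ does. By purity the first copy acts irreducibly on its cyclic subspace, so the compression of $O$ or $O\Gamma$ to that subspace is a scalar. Expectations therefore factorize.

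(b) Consider the uniform distribution on the translates centered at $1,\dots,m$. Any limit as $m\to\infty$ has a translation-invariant barycenter of minimal energy, which must be $\omega$. Since $\omega$ is an extreme point of the state space, the limit is the point mass at $\omega$. So each neighborhood of $\omega$ contains the translates for a set of $k$ of density one. The same holds for $-k$, and the two sets intersect in a set of density one. ∎

Let $W$ be an interval of more than $2r$ cells, and let $W^+$ be $W$ together with its two neighboring cells. Let $B$ consist of the first $r$ and the last $r$ cells of $W$. Put $\partial W=B\cup(W^+\setminus W)$.

**Lemma 2.** *For every $\eta>0$ there are $r$ and $\kappa\in(0,\eta]$, independent of $W$, with the following property. If $\|\rho_{\partial W}-\omega_{\partial W}\|_1\le\kappa$, then a channel on $W$ turns $\rho$ into a state $\sigma$ with*

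$$
\sigma_W=\omega_W,\qquad\|\sigma_{W^+}-\omega_{W^+}\|_1\le\eta.\tag{2.11}
$$

The exact equality matters, since an approximate one would allow an energy error proportional to $|W|$. The first step of the proof uses a recovery map [15], as in the gluing of Markov states [16]. The second uses a smoothing operator of Datta and Renner [17].

*Proof.* Let $\mathcal S$ denote entropy in $\omega$, and put $s_n=\mathcal S([0,n])-\mathcal S([1,n])$. By strong subadditivity $s_n$ decreases to a finite limit $s_\infty$, and

$$
I=[\mathcal S(\partial W)-\mathcal S(B)]-[\mathcal S(W^+)-\mathcal S(W)]\le2(s_r-s_\infty).
$$

The quantity $I$ is the decrease of the relative entropy $D(\omega_{W^+}\|\omega_W)$ under the channel that erases $W\setminus B$. The recovery theorem of Junge et al. [15] states that such a decrease is at least $-2\ln F$. Here $F$ is the root fidelity between the original state and the state recovered by an average of rotated Petz maps. In our case that average is

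$$
\mathcal R(Y)=\int T_uYT_u^\dagger\,dm(u),\qquad T_u=\omega_W^{(1+iu)/2}\,\omega_B^{-(1+iu)/2},
$$

for a universal probability measure $m$. Inverses are taken on supports. It follows that

$$
\|\mathcal R(\omega_{\partial W})-\omega_{W^+}\|_1\le2\sqrt{1-e^{-I}}\le2\sqrt I .
$$

Add the projection on the kernel of $\omega_B$ as a further Kraus operator of $\mathcal R$. Erasure followed by $\mathcal R$ is then a channel on $W$. It turns $\rho$ into a state $\rho'$ with

$$
\|\rho'_{W^+}-\omega_{W^+}\|_1\le\zeta:=\kappa+2\sqrt{2(s_r-s_\infty)}.
$$

Next put $G=\omega_W+(\rho'_W-\omega_W)_+$ and $M=\omega_W^{1/2}G^{-1/2}$. Since $G\ge\omega_W$ and $G\ge\rho'_W$, the operator $M$ is a contraction and $M\rho'_WM^\dagger\le\omega_W$. By operator monotonicity of the square root,

$$
{\rm Re}\,\tau(M\rho'_W)\ge\tau(\omega_W^{1/2}G^{1/2})-\tau(G-\rho'_W)\ge1-\zeta/2 .
$$

A purification $\Psi$ of $\rho'_{W^+}$ thus obeys $\|M\Psi-\Psi\|^2\le\zeta$ and $1-\|M\Psi\|^2\le\zeta$.

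Perform the measurement with Kraus operators $M$ and $(1-M^\dagger M)^{1/2}$. On the second outcome, prepare on $W$ the state proportional to $\omega_W-M\rho'_WM^\dagger$. The resulting marginal on $W$ is exactly $\omega_W$. On $W^+$ the distance from $\omega$ is at most $2\zeta+2\sqrt\zeta$, which is below $\eta$ for large $r$ and small $\kappa$. ∎

**Lemma 3.** *For every $\eta>0$ there are $r$ and $\kappa>0$, independent of $W=[-k,k]$, with the following property. Suppose the marginals of $\rho$ on $[k,k+r]$ and on $[-k-r,-k]$ are within $\kappa$ of those of $\omega$. Then a channel on a finite set turns $\omega$ into a state $\sigma$ with*

$$
\sigma_W=\rho_W,\qquad\sigma(K^0)\le\rho(K_W)-\omega(K_W)+\eta.\tag{2.12}
$$

*Outside $W$, the single-cell marginals of $\sigma$ equal those of $\omega$.*

*Proof.* Take $r$ and $2\kappa$ from Lemma 2 with accuracy $\eta/(4\|h\|)$. Starting from $\omega$, prepare $\rho$ on $[-k-r,k+r]$. Let $W'=[k+1,k']$ with $k'$ large. The state on $\partial W'$ is a product over its two ends, and by Lemma 1(a) it is within $2\kappa$ of $\omega_{\partial W'}$.

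Apply Lemma 2 to $W'$ and then to $[-k',-k-1]$. Bonds inside $W$ now have their expectation in $\rho$. Each of the four bonds at the ends of the two new intervals is within $\eta/4$ of its expectation in $\omega$. All other bonds have exactly their expectation in $\omega$. ∎

*Proof of Theorem 2.* Take any sequence of arrays with $\epsilon_n\to0$, $L_n\to\infty$ and spin gaps $\Delta_n$. It suffices to show that $\Delta_n\to\Delta_\omega$. We pass to subsequences freely. Once an origin is chosen on one ladder of each array, two facts hold.

*(i) Filtered operators converge.* Let $O$ be local on that ladder, let $w$ be integrable, and put $O[w]=\int w(t)O(t)dt$. For every $\beta>0$ there is one local operator within $\beta$ of $O[w]$, both for $K^0$ and for all arrays with large $n$.

To construct it, truncate the time integral and evolve with $K_{[-m,m]}$. By Duhamel's formula and (2.4), the two omitted end bonds give an error that vanishes as $m\to\infty$. At fixed $m$, the perturbation gives an error $O(\epsilon_nm)$.

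*(ii) Limits have bounded excess energy.* Let $\chi_n$ be states of bounded mean energy that converge locally on that ladder to $\chi$. Prepare $\omega_W$ on an interval $W$. Since $K\ge0$,

$$
\chi_n(K_W)-\omega(K_W)\le\chi_n(K)+4\|h\|+2\epsilon_n|W|.
$$

Thus Lemma 1(b) applies to $\chi$.

*Upper bound.* Suppose $\Delta_n>\Delta_\omega+\eta$ for all $n$. Choose a non-singlet $O$ and a Schwartz function $w$, with Fourier transform supported below $\Delta_\omega+\eta$, such that $\omega(O[w]^\dagger O[w])>0$.

The ground vectors of the arrays are singlets, so the filtered version of every translate of $O$ annihilates them. By (i), their local limit vanishes on every translate of $O[w]^\dagger O[w]$. By (ii) and Lemma 1(b), $\omega$ vanishes on it too, a contradiction.

*Lower bound.* Suppose $\Delta_n<\Delta_\omega-\eta$ for all $n$. Take $\alpha=d+1$, fix $\ell\ge\ell_0$ with $\gamma=J/\ell<\eta/8$, and put $c=\ell^{-\alpha}$.

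Condition (2.6) must fail for $E=\Delta_n+\gamma$. So there are a cell, a spin component and a unit vector $\psi_n$ of definite parity in the range of $P_{\Delta_n+3\gamma}$ such that the corresponding slow spin $A_n$ obeys $\|A_n\psi_n\|>c$. Take this cell as the origin, and the component independent of $n$. The state $\chi_n=A_n\psi_n/\|A_n\psi_n\|$ has

$$
\chi_n(K)\le\Delta_n+4\gamma<\Delta_\omega-\eta/2.\tag{2.13}
$$

Let $\chi$ be a local limit of the $\chi_n$.

We first build a local detector for this excitation. Let $A$ be the same slow spin for $K^0$. Let $P$ be the projection on energies up to $\Delta_\omega-2\gamma$ in the GNS space of $\omega$. The converse part of Theorem 1 gives $AP=0$.

By (i) there is an even self-adjoint local operator $\tilde A$ within $\beta$ of $A$ and of $A_n$ for large $n$. Let $Z$ be the projection on $|\tilde A|\ge\sqrt\beta$. Then

$$
\|(1-Z)\chi_n\|\le(\sqrt\beta+\beta)/c,\qquad\|ZP\|\le\sqrt\beta .
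$$

Let $\sigma$ be any density matrix in the GNS space of $\omega$ that agrees with $\chi$ on the support of $\tilde A$. Writing $P=PZ+P(1-Z)$ gives

$$
\sigma(P)^{1/2}\le\sqrt\beta+(\sqrt\beta+\beta)/c .
$$

Since $c$ does not depend on $\beta$, we can fix $\beta$ so small that every such $\sigma$ satisfies

$$
\sigma(K^0)\ge(\Delta_\omega-2\gamma)\,[1-\sigma(P)]\ge\Delta_\omega-\eta/4.\tag{2.14}
$$

We now construct a $\sigma$ that violates (2.14). Let $\eta'>0$. By (ii) and Lemma 1, there is an interval $W=[-k,k]$ containing the support of $\tilde A$ for which $\chi$ meets the hypotheses of Lemmas 2 and 3 at accuracy $\eta'$, with strict inequalities.

Lemma 2 then applies to $\chi_n$ for large $n$. The resulting state of the array has nonnegative energy, so

$$
\chi_n(K_W)-\omega(K_W)\le\chi_n(K)+4\|h\|\eta'+2\epsilon_n|W|.
$$

Let $n\to\infty$, use (2.13), and apply Lemma 3 to $\chi$. We obtain a state with $\sigma_W=\chi_W$ and

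$$
\sigma(K^0)\le\Delta_\omega-\eta/2+(4\|h\|+1)\eta'.
$$

For small $\eta'$ this contradicts (2.14). ∎

The proof applies equally to spin chains, where one sees that purity cannot be dropped. The Majumdar-Ghosh chain has a single translation-invariant ground state, the equal mixture of two gapped dimer states [18]. Yet all its odd rings have $\Delta=0$.

### D. Light doping

Return to (2.1) at arbitrary couplings. Let $e(n)$ be the lowest energy per rung at $n$ electrons per rung. This function is convex. Let $\mu_c$ be its left derivative at half filling, $n=2$.

A *ground state at doping $\delta$* is a translation-invariant state with $n=2(1-\delta)$ and energy $e(n)$. It minimizes the energy density of $H-\mu N$ for any subgradient $\mu$ of $e$ at $n$. It is therefore a ground state of $H-\mu N$ [12], since otherwise an energy-lowering channel could be applied on a sparse periodic set. Write $\Delta(\delta)$ for its spin gap.

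Assume (P) at $\mu=\mu_c$. Then $\omega$ is the half-filled ground state, and its GNS space splits into sectors with $q\in\mathbb Z$ holes. Let $\mathcal E_q$ be the bottom of the spectrum of $H$ in sector $q$, measured from $\omega$. Let $\mathcal E_q^*$ be the bottom of its non-singlet part.

**Corollary.** *Under this assumption,*

$$
\lim_{\delta\downarrow0}\Delta(\delta)=\inf_{q\in\mathbb Z}\,(\mathcal E^*_q+\mu_cq),\qquad\mu_c=-\inf_{q\ge1}\frac{\mathcal E_q}{q}.\tag{2.15}
$$

*Proof.* By convexity $\mu\to\mu_c$ as $\delta\downarrow0$. Apply Theorem 2 to the perturbation $(\mu_c-\mu)N$. Since $K^0=H+\mu_c\hat q$, where $\hat q$ counts holes, this gives the first formula.

Positivity of $K^0$ gives $\mathcal E_q+\mu_cq\ge0$. If the second formula failed, we would therefore have $K^0\ge c\hat q$ for some $c>0$.

By (P) the doped states tend to $\omega$. Choose $W$, of length $O(1/\delta)$, to contain between one and two holes on average. Its excess energy is $|W|\,o(\delta)=o(1)$. Lemma 3 then gives states with $\sigma(\hat q)\ge1$ and $\sigma(K^0)\to0$, a contradiction. ∎

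The survival of the gap at light doping is thus decided by the spectrum above the undoped state. When holes enter in pairs, $\mu_c=-\mathcal E_2/2$. The terms $q=0,1,2$ in (2.15) are then the magnon gap, half the pair binding energy, and the cost of a triplet in the presence of a pair. Competition between these thresholds is known from numerical work [19].

### E. Weakly coupled plaquettes

Theorem 1 also gives a spin gap without (P). Suppose all non-singlet levels of each $k_x$ in (2.2) lie at least $D$ above its lowest level. We claim that

$$
\Delta\ge D-CJ.\tag{2.16}
$$

Let $Q$ project on the non-singlet states of cell $x$. Put $V=\sum_{X\ni x}v_X$ and $K'=K-V\ge-J$. Cell $x$ is decoupled in $K'$, so $K'$ commutes with $Q$ and $K'Q\ge(D-J)Q$. For $E<D-J$, integrating the derivative of $e^{-sK'}QP_Ee^{sK}$ gives

$$
QP_E=-\int_0^\infty e^{-sK'}QVP_Ee^{sK}ds,\qquad\|QP_E\|\le\frac J{D-J-E}.
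$$

Since $S^a_x=S^a_xQ$, we get $b(\ell_0,E)\le CJ/(D-J-E)$. Theorem 1 at $\ell=\ell_0$ yields (2.16).

Now let each cell be a four-site Hubbard ring with hopping $t>0$. Join the cells in a periodic bipartite pattern by hoppings of size at most $t'$. Examples are the double chain with alternating leg hopping, the four-leg tube, and the two dimensional checkerboard model.

Let $E_n$ be the lowest energy of one plaquette with $n$ electrons. Its exact solution gives [11]

$$
2E_3>E_2+E_4\qquad\text{for }0<U<U_c\simeq4.58\,t.\tag{2.17}
$$

**Theorem 3.** *For $0<U<U_c$ there is a $D_0>0$, depending only on $t$ and $U$, such that every ground state at hole doping $0<\delta<1/2$ per site has*

$$
\Delta\ge D_0-\frac{Ct'}{1-2\delta}.\tag{2.18}
$$

*Proof.* Put $\mu_0=(E_4-E_2)/2$ and $g_n=E_n-\mu_0n$. Then $g_2=g_4<g_3$ by (2.17).

We have $E_1=-2t$. The free energies give $E_2,E_4\ge-4t$. A two-electron singlet without double occupancy gives $E_2\le-2\sqrt2\,t$, and a plane wave determinant gives $E_4\le-4t+U$. It follows that

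$$
g_1-g_2\ge(3\sqrt2-4)t>0,\qquad g_0-g_2\ge(4\sqrt2-4)t>0,\qquad\mu_0\le U/2 .
$$

Two-electron triplets have energy at least $-2t>E_2$. The four-electron ground state is a unique singlet by Lieb's theorem [20]. So at $\mu=\mu_0$ all non-singlet levels with $n\le4$ lie at least some $D_0>0$ above the four-electron ground level.

By particle-hole symmetry, a level with $n>4$ lies $(n-4)(U-2\mu)$ above its partner with $8-n$ electrons. Hence for every $\mu\le U/2$ we may use (2.16) with

$$
D=D_0-3\max(\mu_0-\mu,0).
$$

It remains to locate $\mu$. Let $e(n)$ now be the energy per plaquette. At $t'=0$ it is linear on $[2,4]$ with slope $\mu_0$, and the hopping changes it by at most $Ct'$. Also $e(8-n)=e(n)+(4-n)U$. At $n=4(1-\delta)$, convexity gives

$$
\mu_0-\frac{Ct'}{1-2\delta}\le\frac{e(n)-e(2)}{n-2}\le\mu\le\frac{e(8-n)-e(n)}{8-2n}=\frac U2 .
$$

Together with $J\le Ct'$, this proves (2.18). ∎

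### F. Order parameters

Let $\Delta>0$. Let $O,O'$ be non-singlet operators of equal parity and fixed size, a distance $r$ apart. Then in the ground state

$$
|\langle OO'\rangle|\le C_{O,O'}\exp[-r\min(1,\Delta/J)/C].\tag{2.19}
$$

To see this we follow Hastings and Koma [21]. The spectral measures of $\langle O(t)O'\rangle$ and $\langle O'O(t)\rangle$ involve only energies of at least $\Delta$. Therefore

$$
\langle OO'\rangle=\frac i{2\pi}\int\langle[O(t),O']_\mp\rangle\,e^{-t^2/2T^2}\frac{dt}t+O(e^{-\Delta^2T^2/2}).
$$

Take $t_0=r/2CJ$ and $T^2=t_0/\min(\Delta,J)$. Using (2.4) for $|t|<t_0$ and the Gaussian factor for $|t|>t_0$ gives (2.19).

Ref. [2] lists eight competing order parameters. Whenever Theorem 2 or 3 gives $\Delta>0$, the correlations of $SDW_\pm$ and $TS_\pm$ decay exponentially, as does the single-electron Green function. Of the eight, only singlet pairing $SS_\pm$ and the charge density waves $CDW_\pm$ can have long range or power law order.

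## III. Conclusions

We have shown that the spin gap of a single-phase double chain is continuous under all weak isotropic perturbations, whatever happens to its charge modes. Every such ladder with a spin gap is surrounded by an open set of spin-gapped models. The gap on large rings also converges to that of the infinite ladder. Unlike the expansions of Refs. [2,3,10], the argument needs neither weak interaction nor weak hopping within the ladder.

This bears on the conjecture of Ref. [2] about arrays. Weak coupling between spin-gapped ladders obeying (P) can produce neither magnetic order nor gapless electrons. Any superconductor it produces is a singlet one without nodal quasiparticles. A nodal d-wave state therefore requires the coupling between ladders to exceed a nonzero threshold.

Three questions remain open. For the uniform Hubbard ladder, (P) and $\Delta_\omega>0$ still rest on the RG and numerical evidence [2–4]. The proof of Theorem 2 uses compactness and gives no numerical value for the admissible $\epsilon$. Finally, our method does not decide between singlet pairing and charge density wave order.
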